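\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{A short existence proof for Stokes waves with piecewise smooth vorticity in deep water}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gui, Wang, Yang and Zhang on a
global continuum of deep-water Stokes waves with piecewise smooth
vorticity. The unknowns are the slope of the streamlines and the dynamic
pressure. They solve a first-order elliptic system whose coefficients
are continuous across the vorticity jump, and both decay exponentially
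with depth. A Stokes wave is then a fixed point of a map built from the
first eigenfunction of a linear Steklov problem, and one application of
the Leray--Schauder degree produces the continuum. The proof needs no
regularization, singular limit, transmission estimate or continuation
of nodal patterns. We also bound the wave speed, so that the continuum
always approaches horizontal stagnation.
\end{abstract}

\maketitle

{\scriptsize \tableofcontents}

\section{Introduction}

This paper concerns two-dimensional periodic gravity waves on infinitely
deep water whose vorticity jumps across an interior streamline.
Discontinuous vorticity and infinite depth are both singled out in
Constantin's book \cite[Section 3.6]{Constantin} as directions in which
the theory of rotational waves should be extended. Gui, Wang, Yang and
Zhang \cite[Theorem 2.1]{GWYZ} treated the two together. They obtained a
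continuum of waves along which either the wave speed is unbounded or the
flow approaches horizontal stagnation.

Their proof meets three difficulties. The linearized operator is not
Fredholm, the jump creates an interface, and the monotonicity of the
waves has to be carried along the continuum. We reprove the theorem,
under weaker hypotheses, with unknowns for which none of these
difficulties arises. Apart from textbook facts, we use Meyers' gradient
estimate, the linear Schauder estimate for the Dirichlet problem, and the
Leray--Schauder degree.

\subsection{The historical background}

For irrotational waves, Levi-Civita took the flow angle and the logarithm
of the speed as a pair of conjugate harmonic unknowns. The global theory
of Krasovskii and of Keady and Norbury rests on the positivity of the
related integral operator of Nekrasov; see the survey \cite{Toland}.

For rotational waves of finite depth, Constantin and Strauss constructed
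global continua in the height function formulation of Dubreil-Jacotin,
first for smooth vorticity \cite{CS04} and then, using a divergence form
of the equation, for discontinuous vorticity \cite{CS11}. Martin and
Matioc \cite{MM} treated a vorticity jump as a transmission problem.
Recent work on two layers of constant vorticity in finite depth includes
\cite{DMSW,FMW}.

In infinite depth, Hur \cite{Hur06,Hur11} handled smooth vorticity by
adding a small zeroth-order term that makes the operator Fredholm,
applying global bifurcation theory, and then removing the added term. The
proof in \cite{GWYZ}, the only one we know for discontinuous vorticity,
follows this scheme. It requires Fredholm and properness theorems for the
transmission problem, analytic global bifurcation, a nodal analysis, and
uniform estimates for the zero Fourier mode in the singular limit.

Several ingredients of our proof are known. The divergence-form equation
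and the Robin condition for the slope, as well as the mean-flux identity
\eqref{eq:mean}, appear in \cite[Sections 5 and 6]{GWYZ}, where they are
used for estimates. Maximum principles for the slope and for the dynamic
pressure can be found in Strauss and Wheeler \cite{SW}. Higher regularity
along streamlines is familiar from Constantin and Escher \cite{CE}.
Freezing the coefficients and seeking a fixed point of a normalized
eigenfunction is an old device for nonlinear Sturm--Liouville problems;
see Wolkowisky \cite{Wolk}. Our contribution is to take slope and
pressure as a conjugate pair of unknowns, in the spirit of Levi-Civita,
and to base the whole construction on the resulting eigenvalue problem.
No result from the papers just mentioned is used in the proofs.

\subsection{The plan of the paper}

In Section 2 we write the problem as a first-order system for the slope
and the pressure and state the results. The vorticity enters this system
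only through its primitive, which is Lipschitz, so there is no interface.

In Section 3 we freeze the coefficients and study the first eigenfunction
of the resulting linear problem. The slope is odd, so it has no zero
Fourier mode and decays exponentially. This gives compactness on the
unbounded domain.

In Section 4 we construct the continuum, with the amplitude as parameter.
The waves are monotone from crest to trough because a first eigenfunction
has one sign. The a priori bound comes from the maximum principle for the
pressure.

Section 5 establishes the regularity of the waves and completes the proof
of the main theorem. Section 6, which is not needed for that proof,
bounds the wave speed.

\section{Equivalent formulations and main results}

Let $\T=\R/2\pi\mathbb Z$ and fix $p_0<0$. We write
\begin{gather*}
 D=\T\times(-\infty,0),\qquad D^+=(0,\pi)\times(-\infty,0),\qquad
 Z_P=\T\times[P-1,P],\\
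 R_1=\T\times(p_0,0),\qquad R_2=\T\times(-\infty,p_0),
\end{gather*}
with coordinates $(q,p)$. The mean of $f$ over $q\in\T$ is
$\langle f\rangle$, and ``even'' and ``odd'' refer to $q$. All H\"older
spaces consist of functions with finite norm on the whole set indicated.

\subsection{Governing equations in height function formulation}

In a frame moving with the wave speed $c>0$, the stream function $\psi$
and the free surface $y=\eta(x)$ satisfy
\begin{equation}\label{eq:psi}
 -\Delta\psi=\gamma(\psi),\quad \psi_y<0\quad\text{for }y<\eta(x),\qquad
 \psi=0,\quad|\nabla\psi|^2+2gy=0\quad\text{on }y=\eta(x),
\end{equation}
and $\nabla\psi\to(0,-c)$ as $y\to-\infty$. Here $\gamma$ is the vorticity
function and $g>0$ is gravity. With $q=x$, $p=-\psi$ and $h(q,p)=y$, the
problem becomes
\begin{equation}\label{eq:h}
\left\{
\begin{aligned}
 &(1+h_q^2)h_{pp}-2h_qh_ph_{qp}+h_p^2h_{qq}=-\gamma(-p)h_p^3
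   &&\text{in }R_1\cup R_2,\\
 &1+h_q^2+2ghh_p^2=0&&\text{on }p=0,\\
 &\nabla h\to(0,1/c)&&\text{as }p\to-\infty,
\end{aligned}
\right.
\end{equation}
for an even function $h\in C^1(\overline D)$ with $h_p>0$. The continuity
of $h$ and $\nabla h$ expresses the transmission conditions on $p=p_0$.
Put
\[
 \Gamma(p)=\int_0^p\gamma(-s)\dd s,\qquad
 \Gamma_{\inf}=\inf_{p\le0}\Gamma(p),\qquad
 \Gamma_\infty=\lim_{p\to-\infty}\Gamma(p).
\]
After division by $h_p^3$, the first equation in \eqref{eq:h} reads
\begin{equation}\label{eq:div}
 \Bigl(\frac{h_q}{h_p}\Bigr)_q
 +\Bigl(\Gamma-\frac{1+h_q^2}{2h_p^2}\Bigr)_p=0 .
\end{equation}
For $\lambda>-2\Gamma_{\inf}$ the laminar flows are
\begin{equation}\label{eq:laminar}
 H(p;\lambda)=\int_0^p\frac{\mathrm ds}{a(s)}-\frac{\lambda}{2g},\qquad
 a=(\lambda+2\Gamma)^{1/2},\qquad c^2=\lambda+2\Gamma_\infty .
\end{equation}

\subsection{Governing equations in slope--pressure formulation}

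For a solution $h$, set
\[
 v=h_q,\qquad
 \sigma=\frac\lambda2+\Gamma-\frac{1+h_q^2}{2h_p^2},\qquad U=(v,\sigma).
\]
Thus $v$ is the slope of the streamlines and, by Bernoulli's law, $\sigma$
is the dynamic pressure up to a constant. The flow speed $V=|\nabla\psi|$
and the derivative $k=h_p$ are recovered from $(\lambda,U)$ by
\begin{equation}\label{eq:k}
 V=(\lambda+2\Gamma-2\sigma)^{1/2},\qquad k=\frac{(1+v^2)^{1/2}}{V}.
\end{equation}
Define the positive definite matrix
\begin{equation}\label{eq:A}
 A=A(\lambda,U)=
 \begin{pmatrix}
  k^{-1}&-vk^{-2}\\ -vk^{-2}&(1+v^2)k^{-3}
 \end{pmatrix},\qquad \det A=k^{-4}.
\end{equation}
The identity $k_q=v_p$, equation \eqref{eq:div}, and the $q$-derivative of
the surface condition become, respectively,
\begin{equation}\label{eq:system}
 \sigma_q=(A\nabla v)_2,\qquad \sigma_p=-(A\nabla v)_1\quad\text{in }D,
 \qquad\quad \sigma_q=gv\quad\text{on }p=0 .
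\end{equation}
We shall solve \eqref{eq:system}, taking \eqref{eq:k} and \eqref{eq:A} as
definitions, and recover $h$ in Lemma \ref{lem:height}.

\subsection{Main results}

Let $X_{\rm s}$ be the space of even functions $w\in C^1(\overline D)$ for
which
\[
 \|w\|_{X_{\rm s}}=\|w\|_{C^{3,\alpha}(\overline R_1)}
 +\|w\|_{C^{0,\alpha}(\overline R_2)}
 +\|w_p\|_{C^{2,\alpha}(\overline R_2)}
 +\|w_q\|_{C^{2,\alpha}(\overline R_2)}<\infty
\]
and $\|\nabla w\|_{C^{2,\alpha}(Z_P)}\to0$ as $P\to-\infty$. This is the
strong topology of \cite{GWYZ}. The norm is equivalent to
$\|w\|_\infty+\sum_{i=1}^2\|\nabla w\|_{C^{2,\alpha}(\overline R_i)}$.

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,1)$ and
$\gamma\in C^{1,\alpha}([0,-p_0))\cap C^{1,\alpha}([-p_0,\infty))$.
Suppose that the limit $\Gamma_\infty$ exists and is finite, and that
\begin{equation}\label{eq:bif}
 \int_{-\infty}^0\Bigl\{(2\Gamma-2\Gamma_{\inf})^{3/2}
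 +(2\Gamma-2\Gamma_{\inf})^{1/2}\Bigr\}e^{2p}\dd p<g .
\end{equation}
Then there is a set $\mathcal K$ of solutions $(c,h)$ of \eqref{eq:h}, of
the form
\[
 c^2=\lambda+2\Gamma_\infty,\qquad h=H(\cdot\,;\lambda)+w,\qquad
 \lambda>-2\Gamma_{\inf},\quad w\in X_{\rm s},
\]
such that the pairs $(\lambda,w)$ form a connected subset of
$\R\times X_{\rm s}$. Moreover,
\begin{itemize}
\item[(1)] $\mathcal K$ contains one laminar flow, and all its other
members satisfy $h_q<0$ on $(0,\pi)\times(-\infty,0]$;
\item[(2)] $\mathcal K$ contains a sequence $(c_n,h_n)$ such that either
\[
 \text{\rm(a)}\ \ c_n\to\infty\qquad\text{or}\qquad
 \text{\rm(b)}\ \ \sup_{\overline D}\partial_ph_n\to\infty .
\]
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:speed}
On the set $\mathcal K$ constructed below,
\[
 \lambda\le\max\bigl\{16\pi^2\|\gamma\|_\infty^2,\
 2\|\Gamma\|_\infty+56g\bigr\}.
\]
Hence the wave speed is bounded and alternative {\rm(b)} always occurs.
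\end{theorem}

\begin{remark}
\begin{itemize}
\item[(1)] Theorem \ref{thm:main} contains \cite[Theorem 2.1]{GWYZ}. That
theorem assumes $\gamma(s)=O(s^{-2-r})$ with $r>0$, which makes
$\Gamma_\infty$ finite. It also assumes
$\|\gamma\|_{C^{1,\alpha}([S,S+2])}\to0$ as $S\to\infty$, and
\eqref{eq:bif} with a factor $2$ in front of the first term.
\item[(2)] The laminar flows alone form a connected set on which $c$ is
unbounded. For this reason we have included in the statement that all
members of $\mathcal K$ but one are nontrivial.
\item[(3)] Hur \cite{Hur11} posed the problem of bounding the speed of
rotational deep-water waves and conjectured that stagnation occurs.
Theorem \ref{thm:speed} settles both points for $\mathcal K$. Smooth
vorticity is included, since $\gamma$ is not required to jump.
\end{itemize}
\end{remark}

\section{The linear eigenvalue problem and laminar flow}

Let $E$ be the Banach space, with the supremum norm, of continuous pairs
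$U=(v,\sigma)$ on $\overline D$ such that $v$ is odd, $\sigma$ is even, and
$U\to0$ uniformly as $p\to-\infty$. For $\kappa\in(0,1)$, let
$\mathcal M_\kappa$ be the set of measurable symmetric matrix fields $A$ on
$D$ with $\kappa I\le A\le\kappa^{-1}I$, whose diagonal entries are even
and whose off-diagonal entries are odd. For $A\in\mathcal M_\kappa$ put
$\widehat A=A/\det A$ and
\begin{equation}\label{eq:mu}
 \mu(A)=\inf\Bigl\{\int_DA\nabla\varphi\cdot\nabla\varphi:\
 \varphi\in H^1(D)\text{ odd},\ \int_\T\varphi(q,0)^2\dd q=1\Bigr\}.
\end{equation}
Odd functions obey Wirtinger's inequality
$\int_\T\varphi^2\dd q\le\int_\T\varphi_q^2\dd q$. Hence
$\int_\T\varphi(q,0)^2\dd q=2\int_D\varphi\varphi_p\le\int_D|\nabla\varphi|^2$,
with equality for $e^p\sin q$. It follows that
$\kappa\le\mu(A)\le\kappa^{-1}$.

We use the following estimate of Meyers \cite{Meyers}. There are
$s\in(2,4]$ and $C$, depending only on $\kappa$, with this property: if $B$
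is measurable and symmetric, $\kappa I\le B\le\kappa^{-1}I$, and
$z\in H^1(B_2)$ solves $\dv(B\nabla z)=\dv F$ in a disc $B_2$ of radius $2$,
then on the concentric unit disc
\begin{equation}\label{eq:meyers}
 \|\nabla z\|_{L^s(B_1)}\le C\bigl(\|z\|_{H^1(B_2)}+\|F\|_{L^s(B_2)}\bigr).
\end{equation}

\begin{lemma}[The first eigenfunction and its conjugate]\label{lem:linear}
Let $A\in\mathcal M_\kappa$. Exactly one minimizer $\varphi$ of
\eqref{eq:mu} is negative in $D^+$, and there is exactly one $\chi$ such
that $\Psi(A):=(\varphi,\chi)$ belongs to $E$ and
\begin{equation}\label{eq:conj}
 \chi_q=(A\nabla\varphi)_2,\qquad \chi_p=-(A\nabla\varphi)_1\quad\text{in }D.
\end{equation}
They have the following properties.
\begin{itemize}
\item[(i)] $\|\Psi(A)\|_{C^{0,\beta}(Z_P)}\le Ce^{\tau P}$ for all $P\le0$,
where $\beta\in(0,1)$ and $\tau,C>0$ depend only on $\kappa$. In
particular, $\Psi(\mathcal M_\kappa)$ is relatively compact in $E$.
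\item[(ii)] $\chi_q=\mu(A)\varphi$ on $p=0$, $\dv(\widehat A\nabla\chi)=0$
in $D$, and $\|\chi\|_\infty\le\max_\T|\chi(\cdot,0)|$.
\item[(iii)] The maps $\mu:\mathcal M_\kappa\to\R$ and
$\Psi:\mathcal M_\kappa\to E$ are continuous for the $L^\infty$ norm.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\mu=\mu(A)$.

\smallskip\noindent
\emph{Step 1: the eigenfunction.}
The quadratic form in \eqref{eq:mu} is coercive on odd functions, and the
trace $H^1(D)\to L^2(\T)$ is compact. So a minimizer exists, and it
satisfies
\begin{equation}\label{eq:weak}
 \int_DA\nabla\varphi\cdot\nabla\zeta=\mu\int_\T\varphi\zeta\big|_{p=0}\dd q
 \qquad\text{for all }\zeta\in H^1(D).
\end{equation}
For odd $\zeta$ this is the Euler--Lagrange equation, and for even $\zeta$
both sides vanish. Conversely, every nonzero odd solution $\varphi$ of
\eqref{eq:weak} is a multiple of a minimizer, as one sees by taking
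$\zeta=\varphi$. It is continuous in $D$ by \eqref{eq:meyers}. The odd
function equal to $|\varphi|$ on $D^+$ is also a multiple of a minimizer,
so Harnack's inequality \cite[Theorem 8.20]{GT} gives $|\varphi|>0$ in
$D^+$. Thus evaluation at a point of $D^+$ is injective on the space of
odd solutions of \eqref{eq:weak}. This space is therefore one-dimensional,
and exactly one minimizer is negative in $D^+$.

\smallskip\noindent
\emph{Step 2: decay.}
For $P\le0$ let $J(P)=\int_{\{p<P\}}A\nabla\varphi\cdot\nabla\varphi$. Taking
$\zeta=\varphi\min\{1,(P-p)^+\}$ in \eqref{eq:weak} and using Wirtinger's
inequality, we get
\[
 J(P-1)\le\int_{Z_P}|\varphi|\,|A\nabla\varphi|\le C\bigl(J(P)-J(P-1)\bigr).
\]
Hence $J(P-1)\le\frac{C}{C+1}J(P)$. Since $J(0)=\mu$, we obtain
$\|\varphi\|_{H^1(\{p<P\})}\le Ce^{\tau P}$. We claim that
\begin{equation}\label{eq:Ls}
 \|\nabla\varphi\|_{L^s(Z_P)}\le Ce^{\tau P}\qquad(P\le0).
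\end{equation}
For $P\le-2$ this follows from \eqref{eq:meyers} with $F=0$. For $P>-2$,
extend $\varphi$ and the diagonal entries of $A$ evenly across $p=0$, and
the off-diagonal entries oddly. By \eqref{eq:weak}, the extensions satisfy
\[
 \dv(A\nabla\varphi)=\dv F\quad\text{in }\T\times\R,\qquad
 F=\bigl(0,\,-\mu\operatorname{sgn}(p)\,\varphi(q,0)\bigr).
\]
The trace theorem bounds $\varphi(\cdot,0)$ in $L^4(\T)$, so
\eqref{eq:meyers} applies again.

\smallskip\noindent
\emph{Step 3: the conjugate.}
The field $((A\nabla\varphi)_2,-(A\nabla\varphi)_1)$ is curl-free by
\eqref{eq:weak}. Its first component is odd, so it has no circulation
around the cylinder; its second component is even. It is therefore the
gradient of an even function $\chi$. By \eqref{eq:Ls} and Morrey's
inequality, the H\"older seminorms of $\varphi$ and $\chi$ on $Z_P$ with
exponent $\beta=1-2/s$ are at most $Ce^{\tau P}$. Summing oscillations over
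$Z_0,Z_{-1},\dots$ shows that $\chi$ has a limit as $p\to-\infty$, and we
fix the additive constant by making this limit zero. Since also
$\varphi(0,p)=0$, the estimate in (i) follows. Compactness follows from it
by the Arzel\`a--Ascoli theorem.

Substituting $A\nabla\varphi=(-\chi_p,\chi_q)$ in \eqref{eq:weak}, with
$\zeta$ smooth and of bounded support, gives
$-\int_\T\chi\zeta_q\dd q=\mu\int_\T\varphi\zeta\dd q$ on $p=0$. Thus
$\chi_q=\mu\varphi$ there. Multiplying \eqref{eq:conj} by $\widehat A$ gives
\begin{equation}\label{eq:dual}
 \widehat A\nabla\chi=(\varphi_p,-\varphi_q),
\end{equation}
so $\dv(\widehat A\nabla\chi)=0$. If $m>\max_\T|\chi(\cdot,0)|$, the
functions $(\pm\chi-m)^+$ have compact support in $D$. Using them as test
functions in this equation shows that they vanish. This proves (ii).

\smallskip\noindent
\emph{Step 4: continuity.}
Let $A_n\to A$ in $L^\infty$. The ratio of the two quadratic forms tends
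to $1$ uniformly, so $\mu(A_n)\to\mu(A)$. Every subsequence of
$\Psi(A_n)$ has a further subsequence that converges in $E$, with
gradients converging weakly in $L^2(D)$. The limit satisfies
\eqref{eq:weak}, \eqref{eq:conj} and the normalization in \eqref{eq:mu},
and its first component is nonpositive in $D^+$. By uniqueness it is
$\Psi(A)$.
\end{proof}

At a laminar flow we have $U=0$ and
$A(\lambda,0)=\operatorname{diag}(a,a^3)$.

\begin{lemma}[The bifurcation point]\label{lem:laminar}
The function $\mu_0(\lambda)=\mu(A(\lambda,0))$ is continuous and strictly
increasing on $(-2\Gamma_{\inf},\infty)$, and $\mu_0(\lambda_*)=g$ for
exactly one $\lambda_*$.
\end{lemma}

\begin{proof}
Continuity follows from Lemma \ref{lem:linear}(iii). The function $a$
increases strictly with $\lambda$. If $\lambda'<\lambda$, the minimizer for
$\lambda$, used as a trial function for $\lambda'$, therefore gives
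$\mu_0(\lambda')<\mu_0(\lambda)$. For large $\lambda$ we have
$\mu_0(\lambda)\ge\inf a$, which tends to infinity. Finally, the trial
function $\pi^{-1/2}e^p\sin q$ gives
$\mu_0(\lambda)\le\int_{-\infty}^0(a^3+a)e^{2p}\dd p$. By \eqref{eq:bif}, this
is less than $g$ when $\lambda$ is close to $-2\Gamma_{\inf}$.
\end{proof}

\section{The global continuum}

\subsection{The fixed point problem}

For $\delta>0$ let
\[
 \mathcal O_\delta=\bigl\{(\lambda,U)\in\R\times E:\
 |\lambda|+\|U\|_\infty\le\delta^{-1},\ \
 \lambda+2\Gamma-2\sigma\ge\delta\ \text{in }D\bigr\},\qquad
 \mathcal O=\bigcup_{\delta>0}\mathcal O_\delta .
\]
Each $\mathcal O_\delta$ is closed, and each point of $\mathcal O$ is
interior to some $\mathcal O_\delta$. The matrix \eqref{eq:A} defines a
continuous map from $\mathcal O_\delta$ into $\mathcal M_\kappa$ for some
$\kappa=\kappa(\delta)$. Define
$\Phi:[0,\infty)\times\mathcal O\to\R\times E$ by
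\begin{equation}\label{eq:Phi}
 \Phi(t,\lambda,U)=\bigl(\lambda+g-\mu(A),\ t\,\Psi(A)\bigr),\qquad
 A=A(\lambda,U).
\end{equation}
By Lemma \ref{lem:linear}, $\Phi$ is continuous and maps each
$[0,T]\times\mathcal O_\delta$ into a compact set. Let
\[
 \Sigma=\{(t,\lambda,U):\Phi(t,\lambda,U)=(\lambda,U)\},\qquad
 \Sigma_\delta=\Sigma\cap\bigl([0,\infty)\times\mathcal O_\delta\bigr).
\]
On $\Sigma$ we have $\mu(A)=g$ and $U=t\Psi(A)$. Hence $U$ solves
\eqref{eq:system}, and $v<0$ in $D^+$ whenever $t>0$. Moreover
$t=\|v(\cdot,0)\|_{L^2(\T)}$, so $t$ is bounded on $\Sigma_\delta$.
Consequently \emph{each $\Sigma_\delta$ is compact}. By Lemma
\ref{lem:laminar}, the only point of $\Sigma$ with $t=0$ is
$(0,\lambda_*,0)$. Let $\mathcal C$ be the connected component of $\Sigma$
containing this point.

\begin{proposition}\label{prop:global}
The component $\mathcal C$ is not compact.
\end{proposition}

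\begin{proof}
This is the continuation argument of Leray and Schauder \cite{LS}. Suppose
that $\mathcal C$ is compact. The space $\Sigma$ is locally compact, so by
the separation lemma for compact metric spaces \cite[Chapter I]{Whyburn},
$\mathcal C$ lies in a compact, relatively open subset $\Sigma'$ of
$\Sigma$. Let $N$ be an open neighborhood of $\Sigma'$ in
$[0,\infty)\times\mathcal O$, so small that $\overline N$ lies in some
$[0,T]\times\mathcal O_\delta$ and $\overline N\cap\Sigma=\Sigma'$. Denote its
slices by $N_t$. By homotopy invariance,
$\deg(I-\Phi(t,\cdot),N_t,0)$ does not depend on $t$. It is zero for large
$t$, because $N_t$ is then empty.

On the other hand, $\Phi(0,\cdot)$ takes values in $\R\times\{0\}$. By the
reduction property, the degree at $t=0$ is the Brouwer degree of
$\lambda\mapsto\mu_0(\lambda)-g$ on a neighborhood of $\lambda_*$. This equals
$1$ by Lemma \ref{lem:laminar}, a contradiction.
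\end{proof}

\subsection{Recovery of the height function and an a priori bound}

\begin{lemma}[Fixed points are waves]\label{lem:height}
Let $(t,\lambda,U)\in\Sigma$. Then
\begin{equation}\label{eq:mean}
 \langle\sigma\rangle=0,\qquad\text{that is,}\qquad
 \langle V^2\rangle=\lambda+2\Gamma\qquad\text{for all }p\le0 .
\end{equation}
In particular $\lambda>-2\Gamma_{\inf}$. Define $h=H(\cdot\,;\lambda)+w$,
where
\begin{equation}\label{eq:w}
 w(q,p)=\frac{\sigma(q,0)}{g}-\int_p^0\Bigl(k-\frac1a\Bigr)(q,p')\dd p' .
\end{equation}
Then $h\in C^1(\overline D)$ is even and $\nabla h=(v,k)$. It solves
\eqref{eq:div} weakly in $D$ and satisfies the last two conditions in
\eqref{eq:h} with $c^2=\lambda+2\Gamma_\infty$.
\end{lemma}

\begin{proof}
Since $\nabla U\in L^2(D)$ and $\Gamma$ is Lipschitz, $k$ is locally in $H^1$.
Differentiate $\sigma=\lambda/2+\Gamma-(1+v^2)/(2k^2)$ in $q$ and compare
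with the first equation of \eqref{eq:system}:
\[
 -\frac{vv_q}{k^2}+\frac{1+v^2}{k^3}\,k_q=\sigma_q
 =-\frac{vv_q}{k^2}+\frac{1+v^2}{k^3}\,v_p .
\]
Thus $k_q=v_p$, and the second equation of \eqref{eq:system} becomes
\begin{equation}\label{eq:flux}
 \sigma_p+(v/k)_q=0 .
\end{equation}
So $\langle\sigma\rangle$ is independent of $p$, and it is zero because
$\sigma$ decays. This proves \eqref{eq:mean}. Since $\inf V>0$, it follows
that $\lambda>-2\Gamma_{\inf}$.

Clearly $h_p=k$. From $\sigma_q(\cdot,0)=gv(\cdot,0)$ and $k_q=v_p$ we get
$h_q=v$. Now \eqref{eq:flux} is \eqref{eq:div}. On $p=0$ we have
$2gh=2\sigma-\lambda=-V^2$, which is the surface condition. Finally, $U\to0$
gives $\nabla h\to(0,1/c)$ as $p\to-\infty$.
\end{proof}

\begin{lemma}[A priori bound]\label{lem:apriori}
For every $M>0$ there is $\delta>0$ such that each point of $\Sigma$ with
$\lambda\le M$ and $\sup_Dk\le M$ belongs to $\Sigma_\delta$.
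\end{lemma}

\begin{proof}
We have $0<\lambda\le M$ and $1+v^2=k^2V^2\le M^2V^2$. In particular
$V^2\ge M^{-2}$, and \eqref{eq:mean} at $p=0$ gives
$\langle v(\cdot,0)^2\rangle\le M^3$. The function $\sigma(\cdot,0)$ has mean
zero and derivative $gv(\cdot,0)$, so $|\sigma(\cdot,0)|\le2\pi gM^{3/2}$. By
Lemma \ref{lem:linear}(ii), the same bound holds throughout $D$. Hence
$V^2=\lambda+2\Gamma-2\sigma$ is bounded above in terms of $M$, and so is
$|v|\le MV$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

It remains to pass from the topology of $E$ to that of $X_{\rm s}$. We use
the linear Schauder estimate \cite[Corollary 8.36]{GT} in the following
form. Let $B\in C^{0,\beta}(\overline D)$ be uniformly elliptic, and let $z$
be a bounded weak solution of $\dv(B\nabla z)=\dv F$ that is locally $H^1$
up to $p=0$. Then
\begin{equation}\label{eq:schauder}
 \|z\|_{C^{1,\beta}(\overline D)}\le C\bigl(\|z\|_\infty
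 +\|F\|_{C^{0,\beta}(\overline D)}+\|z(\cdot,0)\|_{C^{1,\beta}(\T)}\bigr)
\end{equation}
whenever the right side is finite. Here $C$ depends only on $\beta$ and on
the ellipticity constant and H\"older norm of $B$. (Apply the local
estimate to $z-z(\cdot,0)$ on unit discs and half-discs.)

\begin{lemma}[Regularity]\label{lem:reg}
On $\Sigma_\delta$, the pair $U$ is bounded in $C^{3,\alpha}(\overline R_i)$
for $i=1,2$.
\end{lemma}

\begin{proof}
All bounds below are uniform on $\Sigma_\delta$. The matrices $A$ and
$\widehat A$ are smooth functions of $(a^2,U)$, and $a^2=\lambda+2\Gamma$ is
Lipschitz and independent of $q$.

\smallskip\noindent
\emph{Step 1: derivatives in $q$.}
We show by induction on $j\ge0$ that $\partial_q^jU$ is bounded in
$C^{1,\beta}(\overline D)$. The functions $U,\dots,\partial_q^jU$ are bounded in
$C^{0,\beta}(\overline D)$, by Lemma \ref{lem:linear}(i) if $j=0$ and by the
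induction hypothesis otherwise. The same is then true of
$\widehat A,\dots,\partial_q^j\widehat A$. Differentiating
$\dv(\widehat A\nabla\sigma)=0$ shows that $z=\partial_q^j\sigma$ satisfies
\[
 \dv(\widehat A\nabla z)=\dv F,\qquad
 F=-\sum_{l=1}^j\binom jl\partial_q^l\widehat A\,\nabla\partial_q^{j-l}\sigma,
 \qquad z_q(\cdot,0)=g\,\partial_q^jv(\cdot,0).
\]
Here $F$ is bounded in $C^{0,\beta}$ and $z(\cdot,0)$ in $C^{1,\beta}$, so
\eqref{eq:schauder} bounds $z$ in $C^{1,\beta}(\overline D)$. For $j\ge1$ this
step is justified by taking the last $q$-derivative as a difference
quotient, for which the data obey the same bounds. By \eqref{eq:dual} we
have $(v_p,-v_q)=\widehat A\nabla\sigma$, which gives the bound for
$\partial_q^jv$.

\smallskip\noindent
\emph{Step 2: derivatives in $p$.}
Since $A_{22}>0$, the system \eqref{eq:system} can be solved for the
$p$-derivatives:
\[
 U_p=Q(a^2,U)\,U_q ,
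\]
where $Q$ is a smooth matrix function. On each closed layer
$a^2\in C^{2,\alpha}$. Suppose that all $\partial_q^jU$, $j\ge0$, are bounded
in $C^{m,\alpha}(\overline R_i)$ for some $m\le2$. Differentiating the
identity in $q$ shows that all $\partial_q^jU_p$ are bounded there too.
Hence all $\partial_q^jU$ are bounded in $C^{m+1,\alpha}(\overline R_i)$.
Step 1 provides the case $m=0$, and three iterations finish the proof.
\end{proof}

\begin{lemma}[Continuity in the strong topology]\label{lem:cont}
Formula \eqref{eq:w} defines a continuous map $\Sigma\to X_{\rm s}$.
\end{lemma}

\begin{proof}
It suffices to work on one $\Sigma_\delta$. There $a^2-2\sigma\ge\delta$, and
$a^2\ge\delta$ by \eqref{eq:mean}. So $(a^2,U)$ ranges in a compact subset of
the convex set $\{a^2>0,\ a^2>2\sigma\}$. Since $k=1/a$ at $U=0$, Taylor's
formula gives
\begin{equation}\label{eq:gradw}
 w_q=v,\qquad w_p=k-1/a=U\cdot G(a^2,U),
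\end{equation}
with $G$ smooth on this convex set. By Lemma \ref{lem:linear}(i), $|U|$ and
$|w_p|$ are at most $Ce^{\tau p}$, so $w$ is bounded. Interpolating between
this decay and Lemma \ref{lem:reg} gives $\|U\|_{C^{2,\alpha}(Z_P)}\to0$ as
$P\to-\infty$. Together with \eqref{eq:gradw} and Lemma \ref{lem:reg}, this
shows that $w\in X_{\rm s}$.

Now let $(t_n,\lambda_n,U_n)\to(t,\lambda,U)$ in $\Sigma_\delta$. Interpolating
between uniform convergence and Lemma \ref{lem:reg} gives $U_n\to U$ in
$C^{2,\alpha}(\overline R_i)$. By \eqref{eq:gradw}, $\nabla w_n\to\nabla w$ in the
same spaces. Finally, $w_n\to w$ uniformly, by \eqref{eq:w} and dominated
convergence with the majorant $Ce^{\tau p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathcal K$ be the set of pairs $(c,h)$ that Lemma \ref{lem:height}
associates with the points of $\mathcal C$. By Lemma \ref{lem:cont}, the
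corresponding pairs $(\lambda,w)$ form a connected subset of
$\R\times X_{\rm s}$. Each $h$ is $C^{3,\alpha}$ in both layers and solves
\eqref{eq:div}, so it solves \eqref{eq:h}.

The point $(0,\lambda_*,0)$ gives the laminar flow $H(\cdot\,;\lambda_*)$. Every
other point of $\mathcal C$ has $t>0$, so $h_q=v<0$ in $D^+$. If $v$ vanished
at a point $(q,0)$ with $0<q<\pi$, we would have $v_q=0$ there, and $v_p>0$
by Hopf's lemma for $\dv(A\nabla v)=0$ in $R_1$. This contradicts the
boundary relation $(A\nabla v)_2=gv$. Thus (1) holds.

If (2) fails, then $c$ and $\sup h_p$ are bounded on $\mathcal K$. By Lemma
\ref{lem:apriori}, $\mathcal C$ is then a closed subset of a compact set
$\Sigma_\delta$. This contradicts Proposition \ref{prop:global}.
\end{proof}

\section{Proof of Theorem \ref{thm:speed}}

The laminar point is a limit of other points of $\mathcal C$, so we may
assume $t>0$. We return to the physical variables of \eqref{eq:psi}. The
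profile $\eta=h(\cdot,0)$ decreases on $[0,\pi]$. Put
\[
 \Omega=\{0<x<\pi,\ y<\eta(x)\},\qquad L=\eta(0)-\eta(\pi).
\]
The function $\sigma(\cdot,0)=g\eta+\lambda/2$ has mean zero, so Lemma
\ref{lem:linear}(ii) gives $|\sigma|\le gL$. Hence
\begin{equation}\label{eq:Vosc}
 |V^2-\lambda|\le2\|\Gamma\|_\infty+2gL\quad\text{in }D.
\end{equation}
We bound $\inf V$ and $L$ in turn.

\smallskip\noindent
\emph{Step 1: the minimal speed.}
Let $\theta=\arctan v$ be the flow angle. We have
$\partial_x=\partial_q-(v/k)\partial_p$, $\partial_y=k^{-1}\partial_p$ and
$\mathrm dx\dd y=k\dd q\dd p$. Moreover
$A\nabla\theta\cdot\nabla\theta=(\theta_x^2+\theta_y^2)/k$ and
$\nabla v=k^2V^2\nabla\theta$. Testing \eqref{eq:weak} for $v$ with
$\zeta=\theta$ therefore gives
\begin{equation}\label{eq:angle}
 \int_\Omega V^2(\theta_x^2+\theta_y^2)\dd x\dd y
 =g\int_0^\pi\theta\tan\theta\,\big|_{y=\eta(x)}\dd x .
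\end{equation}
This is the energy identity for the equation $\dv(V^2\nabla\theta)=0$, which
is known from the work of Hamel and Nadirashvili \cite{HN}. On the surface
$\tan\theta=\eta'\le0$, so
$\theta\tan\theta\le\theta^2\sec\theta\le\theta^2(1-\eta')$. Each horizontal
section of $\Omega$ is an interval $(0,\ell)$ with $\ell\le\pi$, and $\theta=0$
on $x=0$ and $x=\pi$. Thus
$\|\theta\|_{L^2(\Omega)}\le2\|\theta_x\|_{L^2(\Omega)}$, and the divergence
theorem yields
\[
 \int_0^\pi\theta^2(1-\eta')\dd x
 =\int_\Omega2\theta(\theta_x+\theta_y)\dd x\dd y
 \le4\sqrt2\int_\Omega(\theta_x^2+\theta_y^2)\dd x\dd y .
\]
Since $\theta\not\equiv0$, \eqref{eq:angle} gives $\inf V^2\le4\sqrt2\,g$.

\smallskip\noindent
\emph{Step 2: the wave height.}
Suppose that $\lambda\ge\max\{16\pi^2\|\gamma\|_\infty^2,\|\Gamma\|_\infty\}$;
otherwise there is nothing to prove. Let $V_0$ be the speed at the trough.
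On the surface $V^2=-2gy$, so $V_0^2\ge2gL$, and $V_0^2\ge\lambda$ by
\eqref{eq:mean}. Then \eqref{eq:Vosc} gives $V\le2V_0$ everywhere.

Integrate $-\Delta\psi=\gamma(\psi)$ over $\Omega\cap\{y>\eta(\pi)\}$, whose
area is at most $\pi L$. This is legitimate because $\nabla\psi$ is
Lipschitz. The outward normal derivative of $\psi$ is $-V$ on the surface,
zero on $x=0$, and at most $2V_0$ on $y=\eta(\pi)$. Using also the concavity
of $\sqrt{-2gy}$, we find
\[
 \frac{LV_0}{2}\le\int_{\eta(\pi)}^{\eta(0)}\sqrt{-2gy}\dd y
 \le\int_0^\pi V\sqrt{1+\eta'^2}\dd x
 \le\pi L\|\gamma\|_\infty+2\pi V_0\le\frac{LV_0}{4}+2\pi V_0 .
\]
Hence $L\le8\pi$. By \eqref{eq:Vosc} and Step 1,
\[
 \lambda\le4\sqrt2\,g+2\|\Gamma\|_\infty+16\pi g\le2\|\Gamma\|_\infty+56g .
\]
This proves Theorem \ref{thm:speed}. \qed

\end{document}
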